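\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\hfl}{HFL$_{\mathbb N}$\xspace}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Suc}{\mathbf{S}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Sys}{\mathcal{P}}
\newcommand{\SysA}{\mathcal{P}^{+}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\rl}[3]{\frac{#2}{#3}\,\text{\small(#1)}}

\title{Completeness of the Infinitary Proof System for \hfl}
\author{Claude}
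\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\hfl is a higher-order arithmetic with alternating fixed-points. Kori, Tsukada and Kobayashi gave an infinitary proof system for it, proved completeness for sequents without higher-order free variables, and left the general case open. We prove that their system is complete for all sequents under the standard semantics. Every valid sequent has a computable proof with finitely many cuts. The cuts cannot always be removed, and we determine exactly the types of free variables for which they can. After adding a rule that compares all arguments of a variable at once, the system is cut-free complete at every type. As a consequence, validity of \hfl sequents is $\Pi^1_2$-complete, whatever the order of their free variables.
\end{abstract}

\section{Introduction}

Cyclic proof systems replace explicit induction by loops in a derivation, subject to a global trace condition. Their infinitary variants admit arbitrary infinite derivations, and so measure the full strength of the rules and of that condition. For first-order logic with inductive definitions, Brotherston and Simpson~\cite{BS} showed that infinitary provability coincides with validity in standard models.

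Kori, Tsukada and Kobayashi~\cite{KTK} developed this approach for \hfl, an arithmetical version of higher-order fixed-point logic~\cite{VV} that is used in program verification~\cite{KTW}. They proved that their infinitary system, which we call $\Sys$, is cut-free complete for sequents whose free variables have type $\N$ or $\N^k\to\Om$. They left open whether this restriction can be lifted~\cite[Section~6]{KTK}. It excludes every statement about an unknown functional. For example, the law
\[
(\mu X.\,F\,(G\,X))\,n\ \vdash\ F\,(\mu Y.\,G\,(F\,Y))\,n
\]
holds for all monotone predicate transformers $F$ and $G$, but is not covered by their theorem.

In the present paper we remove the restriction and settle the role of cut.
\begin{itemize}
\item Every valid sequent has a proof in $\Sys$. The proof is computable and has finitely many cuts (Theorem~\ref{thm:complete}).
\item $\Sys$ is cut-free complete for free variables of a given type if and only if that type is \emph{thin} (Corollary~\ref{cor:thin} and Theorem~\ref{thm:nocut}). There are thin types of every order, but $\Om\to\Om\to\Om$ is not thin. It follows that cut elimination, another question raised in~\cite{KTK}, fails for both the cyclic and the infinitary system as defined there.
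\item With a simultaneous form of the monotonicity rule, the system is cut-free complete for all sequents (Theorem~\ref{thm:cutfree}).
\item Validity of sequents is $\Pi^1_2$-complete (Theorem~\ref{thm:pi12}).
\end{itemize}

The obstacle identified in~\cite{KTK} is the construction of a valuation from a branch of the proof search. If $g\,\psi$ is to be true, the value required of $g$ depends on that of $\psi$, which may itself depend on $g$. We avoid evaluating $\psi$. Instead, we record the tests $\psi\,\vec a$ that the monotonicity rule has applied to this particular occurrence of $g\,\psi$, and make $g$ true on every argument that passes these tests. The variables in $\vec a$ have smaller types than $g$, so the definition is not circular. Since the tests are recorded separately for each occurrence, a failed test always continues a trace.

The paper is organized as follows. Section~\ref{sec:prelim} recalls \hfl and $\Sys$. Section~\ref{sec:cutfree} proves cut-free completeness of the extended system, and Section~\ref{sec:complete} deduces completeness of $\Sys$. Section~\ref{sec:nocut} shows when cuts are necessary, and Section~\ref{sec:complexity} treats complexity. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related work and conclude. Three auxiliary results are proved in the appendices.

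\section{\hfl and Its Infinitary Proof System}\label{sec:prelim}

The definitions in this section are those of~\cite{KTK}.

\subsection{Syntax and Semantics}

Types, terms and formulas are given by
\begin{gather*}
A,B::=\N\mid T\qquad T::=\Om\mid A\to T\qquad s,t::=x\mid\Z\mid\Suc t\\
\varphi,\psi,\chi::= s=t\mid\varphi\lor\psi\mid\varphi\land\psi\mid x\mid\lambda x^A.\varphi\mid\varphi\,\psi\mid\varphi\,t\mid\mu x^T.\varphi\mid\nu x^T.\varphi .
\end{gather*}
We call the types $T$ \emph{predicate types}. Each variable has a fixed type, all expressions are simply typed, and we identify formulas up to renaming of bound variables. Terms have type $\N$, and the connectives act on $\Om$. An argument written $\psi$ may also be a term, and $\sigma$ ranges over $\{\mu,\nu\}$. We put
\[
\num n:=\Suc^n\Z,\quad \bot_T:=\mu x^T.x,\quad \top_T:=\nu x^T.x,\quad
\exists x^{\N}.\varphi:=(\mu Y.\lambda x.\,\varphi\lor Y(\Suc x))\,\Z,
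\]
and define $\forall x^{\N}$ dually. A \emph{sequent} $\Gamma\vdash\Delta$ consists of two finite lists of formulas of type $\Om$.

The set $\sem\N=\mathbb N$ is ordered by equality, $\sem\Om=\{\bot<\top\}$, and $\sem{A\to T}$ is the set of \emph{all} monotone functions, ordered pointwise. Each $\sem T$ is a complete lattice. For a valuation $\rho$, the value $\sem\varphi_\rho$ is defined in the usual way, with $\mu$ and $\nu$ denoting least and greatest fixed-points. It is monotone in $\rho$. A sequent is \emph{valid} if every valuation makes a left formula false or a right formula true.

We also use operators that carry ordinals:
\[
\sem{\mu^\alpha x.\varphi}_\rho:=\bigvee_{\beta<\alpha}\sem{\varphi}_{\rho[x\mapsto\sem{\mu^\beta x.\varphi}_\rho]},\qquad
\sem{\nu^\alpha x.\varphi}_\rho:=\bigwedge_{\beta<\alpha}\sem{\varphi}_{\rho[x\mapsto\sem{\nu^\beta x.\varphi}_\rho]} .
\]
Formulas with such operators are still monotone in $\rho$. Fix a cardinal $\kappa$ larger than the size of every $\sem T$. Then $\sigma^\kappa$ has the same meaning as $\sigma$.

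\subsection{Rules and Traces}

The system $\Sys$ has weakening, contraction and exchange on both sides, and the rules of Figure~\ref{fig:rules}. In (Mono), $x$ has a predicate type, $\vec y$ is a list of distinct variables not free in $\Gamma,\psi,\chi,\Delta$, and there is one copy of the premise for each free occurrence of $x$ in $\varphi$. In (Nat),
\[
\Nat:=\mu X.\lambda x.\,(x=\Z)\lor\exists x'.\,(x=\Suc x'\land X\,x').
\]

\begin{figure}[t]
\begin{gather*}
\rl{Axiom}{}{\varphi\vdash\varphi}\qquad
\rl{Cut}{\Gamma\vdash\varphi,\Delta\quad\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\Delta}\qquad
\rl{Subst}{\Gamma\vdash\Delta}{\Gamma[\psi/x]\vdash\Delta[\psi/x]}\\[1ex]
\rl{Mono}{\Gamma,\psi\,\vec y\vdash\chi\,\vec y,\Delta\quad\cdots\quad\Gamma,\psi\,\vec y\vdash\chi\,\vec y,\Delta}{\Gamma,\varphi[\psi/x]\vdash\varphi[\chi/x],\Delta}\\[1ex]
\rl{$=$L}{\Gamma[t/x,s/y]\vdash\Delta[t/x,s/y]}{\Gamma[s/x,t/y],s=t\vdash\Delta[s/x,t/y]}\qquad
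\rl{$=$R}{}{\Gamma\vdash t=t,\Delta}\\[1ex]
\rl{$\lor$L}{\Gamma,\varphi\vdash\Delta\quad\Gamma,\psi\vdash\Delta}{\Gamma,\varphi\lor\psi\vdash\Delta}\qquad
\rl{$\lor$R}{\Gamma\vdash\varphi,\psi,\Delta}{\Gamma\vdash\varphi\lor\psi,\Delta}\\[1ex]
\rl{$\land$L}{\Gamma,\varphi,\psi\vdash\Delta}{\Gamma,\varphi\land\psi\vdash\Delta}\qquad
\rl{$\land$R}{\Gamma\vdash\varphi,\Delta\quad\Gamma\vdash\psi,\Delta}{\Gamma\vdash\varphi\land\psi,\Delta}\\[1ex]
\rl{$\lambda$L}{\Gamma,\varphi[\psi/x]\,\vec\psi\vdash\Delta}{\Gamma,(\lambda x.\varphi)\,\psi\,\vec\psi\vdash\Delta}\qquad
\rl{$\lambda$R}{\Gamma\vdash\varphi[\psi/x]\,\vec\psi,\Delta}{\Gamma\vdash(\lambda x.\varphi)\,\psi\,\vec\psi,\Delta}\\[1ex]
\rl{$\sigma$L}{\Gamma,\varphi[\sigma x.\varphi/x]\,\vec\psi\vdash\Delta}{\Gamma,(\sigma x.\varphi)\,\vec\psi\vdash\Delta}\qquad
\rl{$\sigma$R}{\Gamma\vdash\varphi[\sigma x.\varphi/x]\,\vec\psi,\Delta}{\Gamma\vdash(\sigma x.\varphi)\,\vec\psi,\Delta}\\[1ex]
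\rl{Nat}{\Gamma,\Nat\,x\vdash\Delta}{\Gamma\vdash\Delta}\qquad
\rl{P1}{}{\Suc s=\Z\vdash}\qquad
\rl{P2}{\Gamma,s=t\vdash\Delta}{\Gamma,\Suc s=\Suc t\vdash\Delta}
\end{gather*}
\caption{Rules of $\Sys$, apart from weakening, contraction and exchange.}
\label{fig:rules}
\end{figure}

A \emph{derivation} is a possibly infinite tree of inferences. A leaf is \emph{open} if no rule is applied to it. An occurrence of a formula in a conclusion has \emph{successors} in the premises. A side formula is succeeded by the corresponding side formula, and a contracted formula by both copies. In (Mono), (P2) and the rules for $\lor,\land,\lambda,\sigma$, a displayed formula is succeeded by the displayed formulas on the same side. The formulas introduced by (Cut) and (Nat) succeed nothing. A \emph{trace} along a path is a sequence of successive occurrences.

\begin{definition}[Labels, proofs]\label{def:trace}
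The fixed-point operators in a trace are labelled with finite sequences of numbers. In the first formula every label is empty. When the trace unfolds an operator with label $p$, it passes from $(\sigma_p x.\varphi)\,\vec\psi$ to $\varphi[\sigma_{p.k}x.\varphi/x]\,\vec\psi$, where $k$ has not been used before. All other labels are inherited. In the $j$-th premise of (Mono) they are inherited from the $j$-th copy of $\psi$ or $\chi$.

A \emph{$\sigma$-chain} is an infinite sequence each of whose finite prefixes labels an operator $\sigma$ somewhere in the trace. A trace is \emph{good} if it is on the left and has a $\mu$-chain, or on the right and has a $\nu$-chain.\footnote{In~\cite{KTK} a trace must also be principal in a logical rule infinitely often. A chain guarantees this.} A \emph{proof} is a derivation without open leaves in which every infinite path has a tail with a good trace.
\end{definition}

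A \emph{cyclic proof} is a finite graph that unfolds to a proof. We omit exchanges from now on.

\section{Cut-Free Completeness of an Extended System}\label{sec:cutfree}

\subsection{Simultaneous Monotonicity}

For a variable $f:A_1\to\dots\to A_n\to\Om$, let $I(f):=\{i\mid A_i\ne\N\}$. Two formulas $f\,\vec\psi$ and $f\,\vec\chi$ of type $\Om$ \emph{match} if $\psi_i$ and $\chi_i$ are the same term for every $i\notin I(f)$.

\begin{definition}
The system $\SysA$ extends $\Sys$ by the following rule for matching formulas:
\[
\rl{App}{\{\,\Gamma,\psi_i\,\vec y_i\vdash\chi_i\,\vec y_i,\Delta\,\}_{i\in I(f)}}{\Gamma,f\,\vec\psi\vdash f\,\vec\chi,\Delta}.
\]
Each $\vec y_i$ is a list of distinct variables not free in the conclusion. The formula $\psi_i\,\vec y_i$ succeeds $f\,\vec\psi$ and inherits the labels of $\psi_i$, and likewise on the right.
\end{definition}

If $I(f)=\emptyset$, this is (Axiom) with weakenings. If $I(f)=\{i\}$, it is the instance of (Mono) with $\varphi=f\,\psi_1\cdots\psi_{i-1}\,x\,\psi_{i+1}\cdots\psi_n$, and it has the same traces.

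Soundness of $\Sys$ is proved in~\cite{KTK}. The argument extends to $\SysA$; see Appendix~\ref{ap:sound}.

\begin{proposition}\label{prop:sound}
Every sequent provable in $\SysA$ is valid.
\end{proposition}

The rest of this section proves the converse.

\begin{theorem}\label{thm:cutfree}
From a sequent $S$ one can compute a cut-free derivation $D(S)$ of $S$ in $\SysA$ which is a proof whenever $S$ is valid.
\end{theorem}

Here computing an infinite derivation means producing a program that returns the sequent and the rule at each node.

\subsection{The Search Tree}

A formula or sequent is \emph{ground} if it has no free variable of type $\N$. The first lemma, a variant of one in~\cite{KTK}, lets us work with ground sequents. Its proof is in Appendix~\ref{ap:num}.

\begin{lemma}\label{lem:num}
The following derivations exist in $\Sys$, use neither \textup{(Cut)} nor \textup{(Mono)}, and are uniformly computable.
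\begin{enumerate}
\item A finite proof of $\Gamma,\num m=\num n\vdash\Delta$, for $m\neq n$.
\item For a sequent $S$ and variables $\vec x$ of type $\N$, a derivation of $S$ with one open leaf $S[\num{\vec n}/\vec x]$ for each tuple $\vec n$. Each of its infinite paths has a tail with a good trace. Each formula of $S$ is joined to its instance in each open leaf by a trace that changes no label.
\end{enumerate}
\end{lemma}

A list $\vec a$ is \emph{generic} if it consists of numerals and variables of predicate types. Define a relation $\leadsto$ on formulas of type $\Om$ by
\begin{gather*}
\varphi_1\lor\varphi_2\leadsto\varphi_j,\qquad
\varphi_1\land\varphi_2\leadsto\varphi_j,\qquad
(\lambda x.\varphi)\,\psi\,\vec\psi\leadsto\varphi[\psi/x]\,\vec\psi,\\
(\sigma x.\varphi)\,\vec\psi\leadsto\varphi[\sigma x.\varphi/x]\,\vec\psi,\qquad
f\,\vec\psi\leadsto\psi_i\,\vec a\quad(i\in I(f),\ \vec a\text{ generic}).
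\end{gather*}
We label $\leadsto$-sequences as in Definition~\ref{def:trace}.

\begin{lemma}\label{lem:chain}
Every infinite $\leadsto$-sequence has a $\mu$-chain or a $\nu$-chain.
\end{lemma}

Without the last clause of $\leadsto$, this is a known property of HFL~\cite{Bruse,KTW,Tsukada,KTK}. Appendix~\ref{ap:chain} proves it in the present form.

The search only adds formulas to a sequent and never removes them. An \emph{entry} is an occurrence of a formula, regarded as the same object in all later sequents of a branch. Different entries may carry the same formula.

\begin{definition}[Search tree]\label{def:tree}
The nodes of the \emph{search tree} of a ground sequent are ground sequents, and its root is the given sequent. The following are the \emph{tasks} of a node, together with the nodes produced by executing them.
\begin{enumerate}
\item A false equation on the left, or a true one on the right. No node is produced.
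\item An entry $\varphi_1\lor\varphi_2$ on the left, or $\varphi_1\land\varphi_2$ on the right. Two nodes are produced, the $j$-th adding $\varphi_j$ on the same side.
\item An entry $\varphi_1\land\varphi_2$ on the left, or $\varphi_1\lor\varphi_2$ on the right. One node is produced, adding $\varphi_1$ and $\varphi_2$ on the same side.
\item An entry headed by $\lambda$, $\mu$ or $\nu$. One node is produced, adding its $\leadsto$-reduct on the same side.
\item A matching pair of a left entry $u=f\,\vec\psi$ and a right entry $v=f\,\vec\chi$. For each $i\in I(f)$ choose fresh variables $\vec y_i$ as in (App). One node is produced for each $i$ and each generic list $\vec a$ obtained from $\vec y_i$ by replacing its variables of type $\N$ with numerals. It adds $\psi_i\,\vec a$ on the left and $\chi_i\,\vec a$ on the right.
\end{enumerate}
In (2)--(4), the new entries are \emph{children} of the entry concerned. In (5), $\psi_i\,\vec a$ is a child of $u$ and $\chi_i\,\vec a$ is a child of $v$, both with \emph{index} $(i,\vec a)$.

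Each node has a queue of the tasks not yet executed. It executes the first one, and each node produced appends its finitely many new tasks in a fixed order. A branch is \emph{open} if it is infinite or ends in a node with an empty queue.
\end{definition}

On an open branch, every task that appears is executed. In particular, no task of kind (1) appears, nor one of kind (5) with $I(f)=\emptyset$. The formula of an entry is $\leadsto$-related to that of each child.

\subsection{The Valuation of an Open Branch}

Fix an open branch $\pi$. In this subsection, entries and children are those on $\pi$. Tuples are ordered componentwise.

\begin{definition}\label{def:val}
We define $\rho(f)$, for $f:A_1\to\dots\to A_n\to\Om$, by induction on the size of the type of $f$. To each left entry $u=f\,\vec\psi$ we attach a tuple $w_u\in\sem{A_1}\times\dots\times\sem{A_n}$. For $i\notin I(f)$, the component $w_{u,i}$ is the value of the numeral $\psi_i$. For $i\in I(f)$, it is given by
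\[
w_{u,i}(\vec c)=\top\iff u\text{ has a child of some index }(i,\vec a)\text{ with }\sem{\vec a}_\rho\le\vec c .
\]
Then we put
\[
\rho(f)(\vec d)=\top\iff w_u\le\vec d\text{ for some left entry }u\text{ with head }f .
\]
Variables of type $\N$ receive the value $0$.
\end{definition}

The variables in $\vec a$ have argument types of $A_i$, so their values are already defined. The functions $w_{u,i}$ and $\rho(f)$ are monotone. Thus $\rho$ is a valuation in the standard semantics.

\begin{lemma}\label{lem:local}
Let $v=f\,\vec\chi$ be an entry. Let $\vec d\in\sem{A_1}\times\dots\times\sem{A_n}$ be any tuple such that $d_i$ is the value of $\chi_i$ for all $i\notin I(f)$.
\begin{enumerate}
\item If $v$ is on the left and $\rho(f)(\vec d)=\bot$, then $v$ has a child of some index $(i,\vec a)$ with $d_i(\sem{\vec a}_\rho)=\bot$.
\item If $v$ is on the right and $\rho(f)(\vec d)=\top$, then $v$ has a child of some index $(i,\vec a)$ with $d_i(\sem{\vec a}_\rho)=\top$.
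\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $w_v\not\le\vec d$, and the two tuples agree outside $I(f)$. Hence there are $i\in I(f)$ and $\vec c$ with $w_{v,i}(\vec c)=\top$ and $d_i(\vec c)=\bot$. So $v$ has a child of index $(i,\vec a)$ with $\sem{\vec a}_\rho\le\vec c$. By monotonicity, $d_i(\sem{\vec a}_\rho)=\bot$.

(2) There is a left entry $u$ with head $f$ and $w_u\le\vec d$. Since $\sem\N$ is ordered by equality, $u$ and $v$ match. The task $(u,v)$ is executed on $\pi$, and $\pi$ continues through one of the nodes produced. So $u$ and $v$ have children with a common index $(i,\vec a)$. By definition $w_{u,i}(\sem{\vec a}_\rho)=\top$, and $w_{u,i}\le d_i$ gives the claim.
\end{proof}

\begin{example}
Let $g:\Om\to\Om$. The search tree of $\sigma x.\,g\,x\vdash g\,\bot$ has a single branch. Each left entry $u$ with head $g$ has a child, created by comparing $u$ with $g\,\bot$. Hence $w_u=\top$, and $\rho(g)$ is the identity. For $\sigma=\nu$, this valuation refutes the sequent. For $\sigma=\mu$, it makes the left formula false, and following false children gives a trace with a $\mu$-chain.
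\end{example}

A \emph{thread} is an infinite sequence of entries that starts in the root, in which each entry is a child of the previous one. Its formulas form a $\leadsto$-sequence.

\begin{lemma}\label{lem:thread}
If the root is valid, then $\pi$ has a left thread with a $\mu$-chain or a right thread with a $\nu$-chain.
\end{lemma}

\begin{proof}
Under $\rho$, some left entry of the root is false or some right entry is true. Suppose first that a left entry $u_0$ is false. We construct a thread $(u_j)_{j\geq0}$ together with formulas $\varphi_j$. Each $\varphi_j$ is the formula of $u_j$ with an ordinal on every $\nu$, and $\sem{\varphi_j}_\rho=\bot$. In $\varphi_0$ all ordinals are $\kappa$. Given $u_j$ and $\varphi_j$, we distinguish the possible forms of $\varphi_j$.
\begin{itemize}
\item It is not an equation, since a false equation on the left would close $\pi$.
\item If it is a disjunction, both disjuncts are false and one of them is a child. If it is a conjunction, both conjuncts are children and one of them is false. Take such a child.
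\item If it is headed by $\lambda$ or $\mu$, its reduct is a child and has the same value.
\item If it is $(\nu^\alpha x.\varphi)\,\vec\psi$, then $\varphi[\nu^\beta x.\varphi/x]\,\vec\psi$ is false for some $\beta<\alpha$, because meets are pointwise. Take this formula as $\varphi_{j+1}$, and the child of $u_j$ as $u_{j+1}$.
\item If it is $f\,\vec\psi$, apply Lemma~\ref{lem:local}(1) with $\vec d=\sem{\vec\psi}_\rho$, where the arguments are evaluated with their ordinals. We obtain a child of index $(i,\vec a)$ such that $\varphi_{j+1}:=\psi_i\,\vec a$ is false.
\end{itemize}
Now label the thread. Ordinals and labels are inherited together, so all operators $\nu$ with a given label $p$ carry the same ordinal $\alpha_p$. The fourth case gives $\alpha_{p.k}<\alpha_p$. Hence the thread has no $\nu$-chain, and by Lemma~\ref{lem:chain} it has a $\mu$-chain.

If a right entry of the root is true, exchange $\bot$ with $\top$, $\lor$ with $\land$, $\mu$ with $\nu$, and meets with joins, and use Lemma~\ref{lem:local}(2).
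\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutfree}]
Apply Lemma~\ref{lem:num}(2) to the free variables of $S$ of type $\N$, and place the search tree on each resulting ground sequent. Expand each execution of a task into inferences as follows. For kind (1), use ($=$R) or Lemma~\ref{lem:num}(1). For kinds (2)--(5), duplicate the entries concerned by contraction and apply the corresponding rule to the copies. For kind (5) this rule is (App), and above each premise we apply Lemma~\ref{lem:num}(2) to the variables of type $\N$ in $\vec y_i$. The result $D(S)$ is cut-free and computable.

Let $S$ be valid, so that its ground instances are valid too. A finite branch has no thread, so by Lemma~\ref{lem:thread} every open branch is infinite. Thus $D(S)$ has no open leaf.

An infinite path of $D(S)$ may eventually stay in one derivation supplied by Lemma~\ref{lem:num}(2). In that case a tail of it has a good trace. Otherwise it follows an infinite branch of a search tree. Take the thread $(u_j)$ given by Lemma~\ref{lem:thread}. Follow $u_j$ as a side formula until the task that creates $u_{j+1}$ is executed, and then follow the contracted copy to $u_{j+1}$. This gives a trace whose labels change exactly as in the thread, so it is good.
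\end{proof}

\section{Completeness of the Original System}\label{sec:complete}

One can derive (App) in $\Sys$ by changing one argument at a time and cutting on the intermediate formulas. This does not translate infinite proofs, because the cuts interrupt the traces. We shall instead change the types of the free variables at the root, so that (Mono) suffices above it.

\begin{definition}[Thin types]
The type $\N$ is \emph{thin}. A type $A_1\to\dots\to A_n\to\Om$ is \emph{thin} if at most one $A_i$ is a predicate type and, when there is such an $A_i=B_1\to\dots\to B_m\to\Om$, every $B_j$ is thin.
\end{definition}

\begin{example}
The types $\N^k\to\Om$, $\Om\to\Om$, $(\N\to\Om)\to\N\to\Om$ and $(\Om\to\Om\to\Om)\to\Om$ are thin. The types $\Om\to\Om\to\Om$ and $((\Om\to\Om\to\Om)\to\Om)\to\Om$ are not.
\end{example}

\begin{corollary}\label{cor:thin}
If all free variables of $S$ have thin types, then $D(S)$ is a derivation in $\Sys$. Hence such a sequent, if valid, has a cut-free proof in $\Sys$.
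\end{corollary}

\begin{proof}
When (App) is applied to a variable of thin type, the variables $\vec y_i$ have thin types. No other step introduces a free variable of predicate type. So every use of (App) has $|I(f)|\le1$, and is an instance of (Mono) or of (Axiom) with weakenings.
\end{proof}

Bound variables are unrestricted here, and the corollary already contains the completeness theorem of~\cite{KTK}.

For formulas of the same type, write $\psi\approx\chi$ if $\psi\,\vec y\vdash\chi\,\vec y$ and $\chi\,\vec y\vdash\psi\,\vec y$ have finite proofs in $\Sys$, where $\vec y$ is a list of distinct fresh variables. This is an equivalence relation, by (Axiom) and (Cut). It has three further properties.
\begin{enumerate}
\item[(a)] If $\psi\approx\chi$, then $\varphi[\psi/x]\approx\varphi[\chi/x]$. This follows from (Mono).
\item[(b)] $(\lambda x.\varphi)\,\psi\,\vec\psi\approx\varphi[\psi/x]\,\vec\psi$, by ($\lambda$L) and ($\lambda$R).
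\item[(c)] $\bigvee_{j=1}^m(\num i=\num j\land\varphi_j)\approx\varphi_i$ for $1\le i\le m$, by the propositional rules, ($=$R) and Lemma~\ref{lem:num}(1).
\end{enumerate}

\begin{lemma}\label{lem:retract}
For each predicate type $T$ one can compute a thin type $T^*$ and closed formulas $e_T:T\to T^*$ and $r_T:T^*\to T$ such that $r_T\,(e_T\,f)\approx f$ for every variable $f:T$.
\end{lemma}

\begin{proof}
We use induction on $T$. Put $\N^*:=\N$. For a list $\vec y$, we write $e\,\vec y$ and $r\,\vec y$ for the result of applying the appropriate $e_B$ or $r_B$ to each member of predicate type, leaving terms unchanged.

If $T=\N^k\to\Om$, let $T^*:=T$ and $e_T:=r_T:=\lambda f.f$. Otherwise let $T=\N^k\to T_1\to\dots\to T_m\to\Om$ with $m\ge1$ and $T_i=\vec B_i\to\Om$. We have placed the arguments of type $\N$ first only to simplify notation. For another order, permute $\vec n,\vec x$ in the prefix of $r_T$ below, and the arguments of $f$ in $e_T$. Put
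\[
P:=\N\to\vec B_1^*\to\dots\to\vec B_m^*\to\Om,\qquad T^*:=\N^k\to P\to\Om .
\]
The type $T^*$ is thin. Choose closed expressions $\vec o_i$ of types $\vec B_i^*$. For $x_i:T_i$ and $q:P$, define
\begin{align*}
\langle\vec x\rangle&:=\lambda j^{\N}.\lambda\vec z_1\dots\lambda\vec z_m.\ \textstyle\bigvee_{i=1}^m\bigl(j=\num i\land x_i\,(r\,\vec z_i)\bigr),\\
\mathrm{pr}_i(q)&:=\lambda\vec y.\ q\ \num i\ \vec o_1\cdots\vec o_{i-1}\,(e\,\vec y)\,\vec o_{i+1}\cdots\vec o_m,\\
r_T&:=\lambda g.\lambda\vec n.\lambda\vec x.\ g\,\vec n\,\langle\vec x\rangle,\\
e_T&:=\lambda f.\lambda\vec n.\lambda q.\ f\,\vec n\ \mathrm{pr}_1(q)\cdots\mathrm{pr}_m(q).
\end{align*}
By (b) and (c), and then by (a) and the induction hypothesis,
\[
\mathrm{pr}_i(\langle\vec x\rangle)\,\vec y\ \approx\ x_i\,(r\,(e\,\vec y))\ \approx\ x_i\,\vec y .
\]
Thus $\mathrm{pr}_i(\langle\vec x\rangle)\approx x_i$. By (b) and $m$ uses of (a),
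\[
r_T\,(e_T\,f)\,\vec n\,\vec x\ \approx\ f\,\vec n\ \mathrm{pr}_1(\langle\vec x\rangle)\cdots\mathrm{pr}_m(\langle\vec x\rangle)\ \approx\ f\,\vec n\,\vec x.\qedhere
\]
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
A sequent is valid if and only if it is provable in $\Sys$. Moreover, from a sequent $S$ one can compute a derivation of $S$ in $\Sys$ that has finitely many cuts and is a proof whenever $S$ is valid.
\end{theorem}

\begin{proof}
Provable sequents are valid by Proposition~\ref{prop:sound}. Let $S$ be $\Gamma\vdash\Delta$, and suppose that it has a free variable $f:T$ with $T$ not thin. Take a fresh $g:T^*$ and put $S':=S[r_T\,g/f]$.

From $S'$, the rule (Subst) with $[e_T\,f/g]$ yields $\Gamma\theta\vdash\Delta\theta$, where $\theta=[r_T\,(e_T\,f)/f]$. By Lemma~\ref{lem:retract} and (a), there are finite proofs of $\gamma\vdash\gamma\theta$ for $\gamma\in\Gamma$ and of $\delta\theta\vdash\delta$ for $\delta\in\Delta$. Cutting with these, after weakenings, gives a finite derivation of $S$ whose only open leaf is $S'$.

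Repeat this for each free variable whose type is not thin. We obtain a finite derivation of $S$ from a substitution instance $S^*$ whose free variables all have thin types. Place $D(S^*)$ on its open leaf. If $S$ is valid, then so is $S^*$, and $D(S^*)$ is a cut-free proof in $\Sys$ by Corollary~\ref{cor:thin}. Every infinite path has a tail in $D(S^*)$, so the whole derivation is a proof.
\end{proof}

\section{Failure of Cut Elimination}\label{sec:nocut}

We now show that Corollary~\ref{cor:thin} cannot be extended to any other type.

\begin{theorem}\label{thm:nocut}
If $T$ is not thin, there is a valid sequent whose only free variable has type $T$ and which has no cut-free proof in $\Sys$.
\end{theorem}

\paragraph{The sequent.}
Put $T_0:=T$. If $T_s$ has exactly one argument of predicate type, say $\vec B\to\Om$, choose for $T_{s+1}$ a member of $\vec B$ that is not thin. The types decrease in size, so we reach a type $T_h=A_1\to\dots\to A_n\to\Om$ with at least two arguments of predicate type. Fix variables $f_s:T_s$.

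Let $L_h:=f_h\,\psi_1\cdots\psi_n$ and $R_h:=f_h\,\chi_1\cdots\chi_n$, with the following arguments. For $i\notin I(f_h)$, both $\psi_i$ and $\chi_i$ are $\Z$. For $i\in I(f_h)$, we take $\psi_i:=\bot_{A_i}$. We take $\chi_i:=\top_{A_i}$ for the least $i\in I(f_h)$, and $\chi_i:=\lambda\vec y.\,(\Z=\Z)$ for the others.

For $s<h$, let $\vec B\to\Om$ be the predicate argument type of $T_s$. Choose a list $\vec y_s$ of distinct variables of types $\vec B$ that includes $f_{s+1}$. Put
\[
L_s:=f_s\,\Z\cdots\Z\,(\lambda\vec y_s.L_{s+1})\,\Z\cdots\Z,\qquad
R_s:=f_s\,\Z\cdots\Z\,(\lambda\vec y_s.R_{s+1})\,\Z\cdots\Z .
\]
The only free variable of $L_s$ and $R_s$ is $f_s$. By monotonicity and downward induction on $s$, the sequent $L_s\vdash R_s$ is valid. We show that $L_0\vdash R_0$ has no cut-free proof.

\paragraph{An invariant.}
Let $\vec c_s$ be $\vec y_s$ with its variables of type $\N$ replaced by $\Z$. Define formulas $\gamma_0,\dots,\gamma_\ell$ as follows. Start at $L_0$. From $L_s$ with $s<h$, pass to $(\lambda\vec y_s.L_{s+1})\,\vec c_s$, and then by single head $\beta$-steps to $L_{s+1}$. Stop at $L_h$. Define $\delta_0,\dots,\delta_\ell$ in the same way from $R_0$.

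We must also allow for the formulas introduced by (Nat). Let $\mathcal J$ be the set of formulas reachable from some $\Nat\,\num n$ by these steps:
\begin{itemize}
\item a head $\beta$-step or a head unfolding;
\item passing from a conjunction to either conjunct, or from a disjunction to its leftmost true disjunct;
\item passing from $\Suc s=\Suc t$ to $s=t$.
\end{itemize}
The members of $\mathcal J$ are closed and true. The steps terminate: $\Nat\,\num0$ leads to $\num0=\num0$, while $\Nat\,\num{n+1}$ tries the witnesses $0,\dots,n$ in turn and leads to $(\num{n+1}=\num{n+1})\land\Nat\,\num n$.

Put $\mathcal L:=\{\gamma_0,\dots,\gamma_\ell\}\cup\mathcal J$ and $\mathcal R:=\{\delta_0,\dots,\delta_\ell\}$. Write $\rhd$ for the relation on $\mathcal L$ consisting of the steps on $\mathcal J$ and the steps from $\gamma_t$ to $\gamma_{t+1}$. There is no infinite $\rhd$-sequence. All members of $\mathcal L$ and $\mathcal R$ are ground. No member of $\mathcal L$ contains $\nu$. Each member of $\mathcal R$ contains exactly one $\nu$, and is headed by a variable or by $\lambda$.

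\begin{lemma}\label{lem:mono}
Let $x$ have a predicate type. If $\varphi[\psi/x]\in\mathcal L$ and $\varphi[\chi/x]\in\mathcal R$, then $x$ occurs free in $\varphi$ exactly once. Moreover, there is a list $\vec a$ with $\varphi[\psi/x]\rhd^*\psi\,\vec a\in\mathcal L$ and $\chi\,\vec a\in\mathcal R$.
\end{lemma}

\begin{proof}
The formula $\varphi$ contains no $\nu$, whereas $\varphi[\chi/x]$ contains exactly one. This proves the first claim. For the second, we may assume that $x$ is fresh. Let $\varphi[\chi/x]=\delta_t$, and use downward induction on $t$. The head of $\varphi$ is $x$, a $\lambda$, or another variable.

If $\varphi=x\,\vec a$, then $x$ does not occur in $\vec a$, and this list is as required.

If $\varphi$ is headed by $\lambda$, let $\varphi'$ be its head $\beta$-reduct. Then $\varphi[\psi/x]\rhd\varphi'[\psi/x]$ and $\varphi'[\chi/x]=\delta_{t+1}$, so the induction hypothesis applies.

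If $\varphi$ is headed by another variable, then $\varphi[\psi/x]=L_s$ and $\varphi[\chi/x]=R_s$ for some $s$. Since $L_h$ and $R_h$ differ in at least two arguments and $x$ occurs only once, we have $s<h$. Let $\xi$ be the argument of predicate type in $\varphi$, and put $\varphi':=\xi\,\vec c_s$. Again $\varphi[\psi/x]\rhd\varphi'[\psi/x]$ and $\varphi'[\chi/x]=\delta_{t+1}$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocut}]
Say that a substitution $\theta$ \emph{fits} $\Gamma\vdash\Delta$ if it maps every variable of type $\N$ to a numeral, $\Gamma\theta\subseteq\mathcal L$ and $\Delta\theta\subseteq\mathcal R$. Some substitution fits $L_0\vdash R_0$.

Suppose that $\theta$ fits the conclusion of an inference of $\Sys$ other than (Cut). The rule is not (Axiom), since $\mathcal L\cap\mathcal R=\emptyset$. It is not (P1), since the equations in $\mathcal L$ are true. It is not ($=$R), ($\lor$R), ($\land$R) or ($\sigma$R), by the shape of the members of $\mathcal R$. In the remaining cases we find a premise and a substitution $\theta'$ that fits it.
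\begin{itemize}
\item For weakening, contraction, exchange, (Nat), (P2), ($\land$L), ($\lambda$L), ($\lambda$R) and ($\sigma$L), take $\theta':=\theta$.
\item For ($\lor$L), take $\theta':=\theta$ and the premise given by the step on $\mathcal J$.
\item For ($=$L), the terms $s\theta$ and $t\theta$ are the same numeral, so $\theta':=\theta$ fits the premise.
\item For (Subst) with $[\psi/x]$, take $\theta':=\theta[x\mapsto\psi\theta]$.
\item For (Mono), rename $x$ apart and apply Lemma~\ref{lem:mono} to $\varphi\theta$, $\psi\theta$ and $\chi\theta$. There is exactly one premise, and we take $\theta':=\theta[\vec y\mapsto\vec a]$. The terms in $\vec a$ are numerals because the members of $\mathcal R$ are ground.
\end{itemize}
In every case, if a left formula $\gamma$ has a successor $\gamma'$ in the chosen premise, then $\gamma\theta\rhd^*\gamma'\theta'$. At least one step is taken when $\gamma$ is unfolded by ($\sigma$L).

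A cut-free proof of $L_0\vdash R_0$ would therefore have an infinite path on which ($\sigma$R) is never used and every left trace has only finitely many unfoldings. No tail of this path has a good trace, a contradiction.
\end{proof}

\begin{corollary}
For $f:\Om\to\Om\to\Om$, the sequent $f\,\bot\,\bot\vdash f\,\top\,(\Z=\Z)$ has a cyclic proof with one cut. It has no cut-free proof in $\Sys$, cyclic or otherwise.
\end{corollary}

\begin{proof}
This is the sequent $L_0\vdash R_0$ for the type of $f$. For a cyclic proof, cut on $f\,\top\,\bot$. After weakening, (Mono) reduces the two premises to $\bot\vdash\top$ and $\bot\vdash\Z=\Z$. The first is proved by a loop through ($\mu$L), and the second by ($=$R).
\end{proof}

\section{Complexity of Validity}\label{sec:complexity}

The definition of validity quantifies over function spaces of every finite type. Completeness shows that two quantifiers over the reals suffice.

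\begin{theorem}\label{thm:pi12}
The set of valid \hfl sequents is $\Pi^1_2$-complete under computable many-one reductions. It is $\Pi^1_2$-hard already for sequents with a single free variable, of type $\N\to\N\to\Om$.
\end{theorem}

\begin{proof}
A sequent is valid if and only if the derivation computed in Theorem~\ref{thm:complete} is a proof. The absence of open leaves is an arithmetical condition. The trace condition says that for every infinite path there exist a trace and a chain with an arithmetical property. So validity is $\Pi^1_2$.

Hardness is a routine coding. Let $X\subseteq\mathbb N$ be $\Pi^1_2$. By Kleene's normal form there is a computable relation $Q$ such that $c\in X$ if and only if for every $g:\mathbb N\to\mathbb N$ there is $h:\mathbb N\to\mathbb N$ with $Q(c,s_n)$ for all $n$. Here $s_n$ codes the list $(g(i),h(i))_{i<n}$.

Addition and multiplication are definable in \hfl~\cite[Section~2]{KTK}. Computable relations are Diophantine~\cite{Mat}, so they too are definable by closed formulas. Let $\mathit{ext}\,s\,a\,b\,s'$ say that $s'$ codes the list $s$ extended by $(a,b)$, and let $0$ code the empty list. Consider the sequent $\forall n.\exists a.\,q\,n\,a\vdash\Phi\,\Z\,\Z$, where
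\[
\Phi:=\nu Y.\lambda n.\lambda s.\ Q\,\num c\,s\land\exists a.\exists b.\exists s'.\,\bigl(q\,n\,a\land\mathit{ext}\,s\,a\,b\,s'\land Y\,(\Suc n)\,s'\bigr).
\]
Its right side holds if and only if there are $g,h$ such that $q\,n\,g(n)$ and $Q(c,s_n)$ hold for all $n$. If $c\in X$, the sequent is valid, since every total relation $q$ contains the graph of a function. Conversely, if it is valid, letting $q$ range over graphs of functions shows that $c\in X$.
\end{proof}

In particular, validity of arbitrary sequents reduces computably to validity of sequents with one first-order free variable.

\section{Related Work}\label{sec:related}

\subsection{Infinitary and Cyclic Proof Systems}

The closest work is that of Kori, Tsukada and Kobayashi~\cite{KTK}. We take from it the fair search with cumulative sequents, the reduction to ground sequents, and the construction of a trace by ordinal descent. These techniques in turn build on Niwi\'nski and Walukiewicz~\cite{NW} and on Brotherston and Simpson~\cite{BS}. The search in~\cite{KTK} never uses (Mono), and its valuation is read off from atomic formulas. The additions here are the tasks for pairs of entries, the valuation of Definition~\ref{def:val}, and the reduction to thin types.

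Afshari and Wehr~\cite{AW} and Kori~\cite{Kori} give abstract accounts of trace conditions, directed at their checking and at soundness. Ito and Tatsuta~\cite{IT} study the logical complexity of infinitary provability for first-order inductive definitions.

Cut elimination is known to fail for cyclic proofs in separation logic~\cite{KNTU} and in first-order logic with inductive definitions~\cite{OBT}. In the latter case the infinitary system is cut-free complete, so the failure comes from the finiteness of cyclic proofs. Theorem~\ref{thm:nocut} concerns infinitary proofs, and its cause is the form of (Mono).

\subsection{Higher-Order Logics and Games}

Chains of unfoldings come from the game semantics of HFL~\cite{Bruse,KTW,Tsukada}. Tsukada~\cite{Tsukada} also studies the complexity of higher-order fixed-point arithmetic. His game treats formulas whose free variables are numerical.

Ong and Wagner~\cite{OW} prove that a resolution system for higher-order constrained Horn clauses is refutationally complete for the standard semantics. Their clauses contain uninterpreted higher-order relations, but no alternating fixed-points.

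The rule (App) is a monotone analogue of the mating and extensionality rules in tableaux for simple type theory~\cite{BrS}. Interpreting a variable by the upward closure of designated arguments is familiar from neighbourhood models of monotone modal logic~\cite{Chellas}. Lemma~\ref{lem:retract} adapts the classical representation of finite types as retracts of pure types~\cite{LN}, and Appendix~\ref{ap:chain} uses Tait's reducibility method~\cite{Tait}.

\section{Conclusion}\label{sec:conclusion}

We have shown that the infinitary proof system for \hfl proves exactly the valid sequents, with no restriction on free variables. Finitely many cuts always suffice, and thin types are exactly those for which no cut is ever needed. With the rule (App), cut is admissible for all sequents.

Two questions about cyclic proofs are not addressed here: Henkin completeness, which was raised in~\cite{KTK}, and cut elimination in the presence of (App).

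\appendix

\section{Proof of Proposition~\ref{prop:sound}}\label{ap:sound}

We follow~\cite[Section~5]{KTK}. A \emph{refutation} of a sequent consists of a valuation and an ordinal on each left $\mu$ and each right $\nu$, such that all left formulas are true and all right formulas are false. Erasing ordinals can only increase the value of a left expression and decrease that of a right one. So a refuted sequent is invalid. Conversely, an invalid sequent has a refutation with all ordinals equal to $\kappa$.

We claim that a refutation of the conclusion of an inference yields a refutation of some premise. Ordinals are inherited just as labels are, except that the new copies created by ($\mu$L) or ($\nu$R) receive a smaller ordinal.
\begin{itemize}
\item Rules without premises have valid conclusions, so they do not arise.
\item For (Cut), choose the premise according to the value of the cut formula. For (Cut) and (Nat), put $\kappa$ on the relevant operators of the new formula.
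\item For (Subst), give $x$ the value of $\psi$ without ordinals. This can only increase left formulas and decrease right ones.
\item For ($\mu$L) and ($\nu$R), use the definition of $\sigma^\alpha$ to choose $\beta<\alpha$.
\item For (Mono), erase the ordinals in both copies of $\varphi$. Let $\psi_j,\chi_j$ be the copies of $\psi,\chi$ at the $j$-th occurrence of $x$, with their ordinals. As $\varphi$ is monotone in each occurrence of $x$, we have $\sem{\psi_j}_\rho\not\le\sem{\chi_j}_\rho$ for some $j$. Give $\vec y$ values that witness this, and take the $j$-th premise.
\item For (App), monotonicity of $\rho(f)$ gives $\sem{\psi_i}_\rho\not\le\sem{\chi_i}_\rho$ for some $i\in I(f)$. Continue in the same way.
\end{itemize}
The other rules keep the valuation and are immediate.

A proof of an invalid sequent thus has an infinite path of refuted sequents. Take a good trace on a tail of it, with chain $p$. Each nonempty prefix of $p$ is created by a single unfolding, so it determines an ordinal. These ordinals strictly decrease as the prefix grows, which is impossible.\qed

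\section{Proof of Lemma~\ref{lem:num}}\label{ap:num}

(1) Weakening and (P2) reduce the sequent to $\Suc s=\Z\vdash$ or to $\Z=\Suc s\vdash$. The first is (P1). In the second, duplicate the equation by contraction and use one copy in ($=$L) to reverse the other.

(2) It suffices to treat one variable $x$, since the construction can be iterated finitely often. Let $S$ be $\Gamma\vdash\Delta$, and put
\[
E:=\mu Y.\lambda x'.\,(x=\Suc x'\land\Nat\,x')\lor Y\,(\Suc x').
\]
Reading upwards, (Nat), ($\mu$L), ($\lambda$L) and ($\lor$L) reduce $S$ to
\[
\Gamma,x=\num0\vdash\Delta\qquad\text{and}\qquad\Gamma,E\,\num0\vdash\Delta .
\]
For each $n$, the rules ($\mu$L), ($\lambda$L), ($\lor$L), ($\land$L) and weakening reduce $\Gamma,E\,\num n\vdash\Delta$ to
\[
\Gamma,x=\num{n+1}\vdash\Delta\qquad\text{and}\qquad\Gamma,E\,\num{n+1}\vdash\Delta .
\]
Finally, ($=$L) reduces $\Gamma,x=\num n\vdash\Delta$ to $S[\num n/x]$. The formulas of $S$ are side formulas throughout. The only infinite path has the left trace through $E\,\num0,E\,\num1,\dots$, in which the label of the head $\mu$ is extended at each round. This trace is good.\qed

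\section{Proof of Lemma~\ref{lem:chain}}\label{ap:chain}

Fix an infinite labelled $\leadsto$-sequence. Let $W$ be the tree consisting of the empty label and all labels $p.k$ created by its unfoldings.

Suppose first that $W$ has an infinite branch. Each nonempty label $p.k$ on it was created by unfolding an operator with label $p$, and is carried only by operators of the same kind as that one. So the operators unfolded along the branch are all $\mu$ or all $\nu$, and the branch is a chain.

It remains to show that $W$ cannot be well-founded. Suppose that it is. On formulas with labels in $W$, let $\rightarrowtail$ be defined like $\leadsto$, with the unfolding clause
\[
(\sigma_p x.\varphi)\,\vec\psi\rightarrowtail\varphi[\sigma_{p.k}x.\varphi/x]\,\vec\psi\qquad\text{for every }p.k\in W .
\]
The given sequence is an infinite $\rightarrowtail$-sequence. We obtain a contradiction by showing that $\rightarrowtail$ terminates.

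Let $\Red_\N$ be the set of all terms, and let $\Red_\Om$ be the set of labelled formulas of type $\Om$ from which there is no infinite $\rightarrowtail$-sequence. Let
\[
\Red_{A\to T}:=\{\varphi\mid\varphi\,\psi\in\Red_T\text{ for all }\psi\in\Red_A\}.
\]
Call the members of these sets \emph{reducible}. A formula of type $\Om$ is reducible if all its reducts are.

Every variable $f$ is reducible, by induction on its type. Indeed, let $\vec\psi$ be reducible. The reducts of $f\,\vec\psi$ have the form $\psi_i\,\vec a$, where $\vec a$ consists of numerals and variables of smaller types. These are reducible, and hence so is $\psi_i\,\vec a$.

Next we show, by induction on a labelled formula $\varphi$, that $\varphi\theta$ is reducible whenever $\theta$ maps all variables to reducible expressions. Variables and applications are immediate. An equation has no reduct, and the reducts of a conjunction or disjunction are covered by the induction hypothesis. Two cases remain, in which we rename $x$ apart from $\theta$.
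\begin{itemize}
\item Let $\varphi=\lambda x.\varphi_0$, and let $\psi,\vec\psi$ be reducible. The only reduct of $(\varphi\theta)\,\psi\,\vec\psi$ is $(\varphi_0\theta')\,\vec\psi$, where $\theta'=\theta[x\mapsto\psi]$. It is reducible by the induction hypothesis.
\item Let $\varphi$ be a fixed-point formula with body $\varphi_0$. We show that $\sigma_p x.\varphi_0\theta$ is reducible for every $p\in W$, by well-founded induction on $W$. For reducible $\vec\psi$, each reduct of $(\sigma_p x.\varphi_0\theta)\,\vec\psi$ has the form $(\varphi_0\theta')\,\vec\psi$, where $\theta'=\theta[x\mapsto\sigma_{p.k}x.\varphi_0\theta]$. The inner hypothesis shows that $\theta'(x)$ is reducible, and the outer one then shows that the reduct is.
\end{itemize}
Taking the identity for $\theta$, every labelled formula of type $\Om$ is reducible. Thus $\rightarrowtail$ terminates.\qed

\end{document}
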